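\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Pj}{\mathsf{P}}
\newcommand{\eq}[1]{eq.~(\ref{#1})}

\title{Gauge-Invariant Predictions from\\ Off-Shell Polarized Matrix Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polarization measurements in multiboson processes at the Large Hadron Collider rest on templates built from resonant diagrams alone.
In general these are gauge invariant only after the bosons are put on shell, and they leave the non-resonant part of the rate unassigned.
We remove both restrictions by Fourier-analyzing the complete amplitude under rotations of each decay pair about its direction of flight.
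The resulting polarized matrix elements are exactly gauge invariant, sum to the full off-shell amplitude, and reproduce spin-truncated propagators on resonant diagrams.
For leptonic diboson and triboson production they are infrared safe at every order in QCD, and we extend them to next-to-leading electroweak order in the quark-antiquark channel.
For dibosons in their rest frame we show, to all orders in QCD, that there are at most thirteen helicity amplitudes, that thirteen evaluations of the unpolarized amplitude give all of them exactly, and that non-interference fixes the doubly longitudinal one uniquely.
As a demonstration, we obtain this amplitude in closed form for $W^+W^-$ production at arbitrary energy and virtualities.
\end{abstract}

%=====================================================================
\section{Introduction}\label{sec:intro}

The longitudinal modes of the $W$ and $Z$ bosons exist because the electroweak (EW) symmetry is broken, and their production rates test the cancellations that keep the Standard Model (SM) unitary.
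Experiments at the Large Hadron Collider now extract these rates in diboson production and vector boson scattering (VBS) by fitting polarized templates to data~\cite{ATLAS:WZ,ATLAS:WZjj}.
What is recorded, however, is a multilepton final state, to which diagrams with and without the intermediate bosons contribute coherently.

Templates are built by keeping the resonant diagrams and truncating the polarization sum in their propagators.
This method was developed for VBS by Ballestrero, Maina and Pelliccioli~\cite{BMP}, and automated at leading order (LO) by Buarque Franzosi, Mattelaer, Ruiz and Shil~\cite{BMRS}.
It has since reached next-to-leading order (NLO) and next-to-next-to-leading order in QCD~\cite{DP:QCD,Poncelet}, as well as NLO in the EW coupling~\cite{DP:EW,DHP,ZZjj}.
Several generators support it~\cite{Sherpa,Javurkova,MoCaNLO,MadSpin2}.

The difficulty is that resonant diagrams are not gauge invariant by themselves~\cite{LEP2}.
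Existing calculations either accept this or put the bosons on shell through the narrow width approximation or the pole approximation (PA).
The second option is unavailable below threshold, depends on an on-shell mapping, and leaves a remainder that belongs to no polarization.
In $ZZ$ scattering at LO this remainder is $2.1\%$ of the PA rate, while the doubly longitudinal signal is $7.6\%$~\cite{ZZjj}.
The work closest to ours is that of Basu and Ruiz.
They reduce the gauge ambiguity of off-shell propagators by merging longitudinal, scalar and Goldstone terms~\cite{BR1}, and they treat $V+$jets, which has no non-resonant diagrams, off shell at all orders in $\alpha_s$~\cite{BR2}.
Angular moments of the full cross section~\cite{BaglioLe} are gauge invariant, but supply neither polarized amplitudes nor fully differential templates.
We know of no earlier definition of polarized multiboson matrix elements that is off shell, gauge invariant and complete.

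Here we give such a definition.
Its starting point is familiar: a state of helicity $\lambda$ decays with azimuthal dependence $e^{i\lambda\phi}$~\cite{JacobWick}.
This fact has been used to measure spins and interference terms~\cite{Buckley,Panico}, and is known to persist for off-shell resonant diagrams~\cite{BMP}.
We take it as the \emph{definition} of helicity and apply it to the complete amplitude.
No diagram is discarded and no boson is put on shell.

The paper is arranged as follows.
Section~\ref{sec:setup} fixes the notation and lists the results that we take from the literature.
Section~\ref{sec:formalism} constructs the polarized matrix elements and their QCD and EW corrections.
Section~\ref{sec:cases} applies them to diboson production and VBS, and section~\ref{sec:conclusions} concludes.
Spinor algebra and a re-weighting recipe are collected in appendix~\ref{app}.
All results are analytic; we report no Monte Carlo implementation.

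%=====================================================================
\section{Theoretical Setup}\label{sec:setup}

\subsection*{Processes and Notation}

We consider
\begin{equation}
i(p_A)+j(p_B)\to \D_1(q_1)+\dots+\D_r(q_r)+X ,
\label{eq:process}
\end{equation}
where $i,j$ and the particles in $X$ are quarks and gluons.
Each $\D_k$ is a massless lepton-antilepton pair, charged or neutral, with total momentum $q_k$ and $q_k^2>0$.
Different pairs belong to different generations.\footnote{For equal generations the amplitude is a sum over fermion flows, each of which is a different-generation amplitude and can be projected with its own pairing. Gauge invariance and closure survive, but different flows interfere.}
The symbol $\Phi$ denotes the list of all external momenta \emph{and} wave functions, and $\M(\Phi)$ is the sum of all diagrams of a given order.

Helicities are defined in the rest frame of a timelike vector $n$ built from the $q_k$ and the proton momenta.
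This covers the laboratory frame and the multiboson center-of-mass (c.m.) frame.
We ignore the null set on which some $\vec q_k$ vanishes in this frame.

\subsection*{Standard Model Inputs}

We use the complex-mass scheme~\cite{CMS}, in which $\M$ is gauge independent.
We write $\mu_V^2=M_V^2-iM_V\Gamma_V$ and $D_k=q_k^2-\mu_{V_k}^2$.
The gauge couplings are $g$ and $g'$, electric charge is $Q=T+Y$, and quark mixing is neglected.

\subsection*{Inputs for Higher Orders}

Beyond LO we rely on three standard results.
\begin{itemize}
\item[(I1)] For QCD matrix elements of color-singlet currents, soft and collinear singularities cancel in infrared-safe observables or are absorbed into parton densities, whatever tensors the currents are contracted with~\cite{Collins}.
This is the factorization assumption of every unpolarized multiboson calculation.

\item[(I2)] The one-loop EW amplitude is $\M^1=I\M^0+\text{finite}$, where $\M^0$ is the Born amplitude and the singular factor $I$ depends only on charges and momenta.
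An NLO cross section for dressed leptons is finite if the virtual amplitude has this form and the real amplitude has the universal soft and collinear limits with the same $\M^0$~\cite{CS,DD}.
In a two-particle channel without a tree-level pole, one-loop terms are at most logarithmically singular~\cite{BernChalmers}.

\item[(I3)] The leading pole term of $\M^1$ is $\M_{\rm fact}+\delta\,\M^0$.
Here $\M_{\rm fact}$ consists of the corrections to on-shell production and decay.
The non-factorizable factor $\delta$ is a process-independent scalar function of the charges, the on-shell momenta, the resonance masses and the $D_k$.
It is known in closed form for any number of resonances with arbitrary masses~\cite{DS}, where $2\,{\rm Re}\,\delta$ is called $\delta_{\rm nfact}$.
\end{itemize}

%=====================================================================
\section{Scattering with Off-Shell Polarized Matrix Elements}\label{sec:formalism}

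In section~\ref{sec:def} we define the polarized matrix elements and establish their properties at the parton and hadron levels.
Photon radiation needs a further construction, which is given in section~\ref{sec:ew}.

\subsection{Scattering Formalism}\label{sec:def}

\subsubsection*{Preliminaries: Spin-Truncated Propagators}

Let $R_k(\varphi)$ be the rotation by $\varphi$ about $\vec q_k$ in the rest frame of $n$.
We let it act on the momenta and spinors of the particles in $\D_k$, and on nothing else.
It leaves $q_k$, and hence $n$, unchanged.
It therefore maps a physical configuration $\Phi$ to another physical configuration of the same process, and it preserves the phase space measure.

Consider a diagram, in a covariant gauge, in which $\D_k$ is attached through a single vector boson.
It depends on the decay angles only through the decay current $J_k$.
The truncation of Refs.~\cite{BMP,BMRS} writes the propagator as a sum over polarization vectors $\varepsilon_\lambda$ and keeps one term, which is proportional to $\varepsilon_\lambda\cdot J_k$.
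At any virtuality $R_k(\varphi)\varepsilon_\lambda=e^{-i\lambda\varphi}\varepsilon_\lambda$, so that
\begin{equation}
\varepsilon_\lambda\cdot J_k\big(R_k(\varphi)\Phi\big)
=\big(R_k(-\varphi)\varepsilon_\lambda\big)\cdot J_k(\Phi)
=e^{i\lambda\varphi}\,\varepsilon_\lambda\cdot J_k(\Phi).
\label{eq:phase}
\end{equation}
The auxiliary polarization, proportional to $q_k$, counts as $\lambda=0$.
Only Lorentz covariance was used, so \eq{eq:phase} also holds for the wave functions of any spin and for any number of decay products.
Truncating a propagator is thus the same as selecting one Fourier mode in $\varphi$.
The latter operation makes sense for every diagram.

\subsubsection*{Polarized Matrix Elements at the Parton Level}

Write $R(\varphi)=R_1(\varphi_1)\cdots R_r(\varphi_r)$.
For integers $m=(m_1,\dots,m_r)$ we define
\begin{equation}
\boxed{\;\M_m(\Phi)\equiv(\Pj_m\M)(\Phi)=\int_0^{2\pi}\frac{d^r\varphi}{(2\pi)^r}\;e^{-im\cdot\varphi}\,\M\big(R(\varphi)\Phi\big).\;}
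\label{eq:def}
\end{equation}
Physically, $m_k$ is the angular momentum of the lepton pair along its direction of flight.
We call pair $k$ longitudinal $(\lambda_k=0)$ if $m_k=0$.
We call it transverse $(\lambda_k=T)$ if all $m_k\neq0$ are summed coherently, so that $\Pj_T=1-\Pj_0$ for each pair.
Cuts are applied to $\Phi$ only, and not to the rotated points.

We must first check that the orbit $R(\varphi)\Phi$ meets no singularity.
Take a tree diagram, with the outgoing partons separated from each other and from the beams, and cut one internal line of momentum $K$.
If the cut splits no pair, $K$ does not depend on $\varphi$.
If it splits $\D_k$, lepton number conservation implies that the line is a lepton of that generation and that no other pair is split.
There are then two cases.
\begin{itemize}
\item Both incoming partons lie on one side.
Then $K=p_\ell+P$, where $p_\ell$ is one lepton of $\D_k$ and $P$ is a nonempty sum of complete pairs and outgoing partons.
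By color conservation $P$ is not a single parton, so $K^2\ge P^2>0$.
\item The incoming partons lie on opposite sides, so that $K=p_A-P_1=P_2-p_B$ with $P_{1,2}$ sums of outgoing momenta.
By color conservation $P_1$ contains a parton $c$ and $P_2$ a parton $d$.
In light-cone components with $p_A^-=p_B^+=0$, we have $-K^2=P_1^-P_2^++K_T^2\ge p_c^-p_d^+>0$.
\end{itemize}
Both bounds are independent of $\varphi$.
Hence $\M(R(\varphi)\Phi)$ is analytic and periodic in $\varphi$, and its Fourier series converges absolutely.
Four properties follow.

\emph{(i) Gauge invariance.}
Eq.~(\ref{eq:def}) is a linear combination of physical amplitudes with purely kinematic coefficients.
So $\M_m$ is gauge independent at every virtuality.

\emph{(ii) Closure.}
By construction $\M_m(R(\varphi)\Phi)=e^{im\cdot\varphi}\M_m(\Phi)$.
The Fourier series at $\varphi=0$ and Parseval's identity give
\begin{equation}
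\sum_m\M_m(\Phi)=\M(\Phi),\qquad
\sum_m|\M_m(\Phi)|^2=\int\frac{d^r\varphi}{(2\pi)^r}\,\big|\M\big(R(\varphi)\Phi\big)\big|^2 .
\label{eq:closure}
\end{equation}
There is no non-resonant remainder.
Polarized rates are finite whenever the unpolarized rate is finite without cuts on individual leptons.

\emph{(iii) Agreement on resonance.}
By \eq{eq:phase}, $\Pj_m$ acts on resonant diagrams by truncating their propagators.
Auxiliary and Goldstone terms join $m_k=0$, which is the grouping proposed in Ref.~\cite{BR1}.
The rotations preserve each $q_k^2$, so non-resonant diagrams stay non-resonant.
The leading pole term of $\M_m$ is therefore the polarized amplitude of the PA.

\emph{(iv) Non-interference.}
Let $F$ be a measurement function that is invariant under $R(\varphi)$.
The rotations map orthonormal spin bases to orthonormal spin bases.
The change of variables $\Phi\to R(\varphi)\Phi$ thus shows that $\int dPS\,F\sum_{\rm dof}\M_m\M_{m'}^*$ equals itself times $e^{i(m-m')\cdot\varphi}$ for all $\varphi$.
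It vanishes for $m\ne m'$, and
\begin{equation}
\hat\sigma_{\rm full}[F]=\sum_m\hat\sigma_m[F].
\label{eq:sumrule}
\end{equation}
Here $F$ may depend arbitrarily on the jets, the $q_k$ and the polar decay angles.

\subsubsection*{Uniqueness}

We next ask how much of \eq{eq:def} is a matter of choice.
For one pair, fix $q_k$, the lepton helicities and everything outside the pair.
An amplitude is then a function $\psi(\theta,\phi)\in L^2(S^2)$ of the decay angles.
We choose spinor phases such that $R_k(\varphi)$ acts as $\phi\to\phi+\varphi$.
A vector boson of definite helicity gives
\begin{equation}
u_0=\sin\theta,\qquad u_\pm=(1\pm\chi\cos\theta)\,e^{\pm i\phi},
\end{equation}
where $\chi=\pm1$ is the lepton chirality.
Suppose that some other rule splits every amplitude into a longitudinal part $\Pi\psi$ and a transverse part $(1-\Pi)\psi$, with $\Pi$ linear and $\Pi^2=\Pi$.
We require two things:
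\begin{itemize}
\item[(U1)] The rule is correct for vector bosons: $\Pi u_0=u_0$ and $\Pi u_\pm=0$.
\item[(U2)] For every $\psi$, the two parts do not interfere in the $\phi$-integrated distribution of $\cos\theta$.
\end{itemize}
Take $u$ in the range and $v$ in the kernel of $\Pi$.
Applying (U2) to $u+v$ and to $u+iv$ gives
\begin{equation}
\int d\Omega\;f(\theta)\,u^*v=0\qquad\text{for every bounded }f .
\end{equation}
For $f=1$ this says that the range and kernel are orthogonal complements, and hence closed.
For general $f$ it says that each is invariant under multiplication by $f(\theta)$.
Since $u_\lambda$ has no zero for $0<\theta<\pi$, the functions $f(\theta)u_\lambda$ are dense among all functions with $m_k=\lambda$.
Together with (U1), this gives
\begin{equation}
\Pi=1\ \text{ on all modes with } m_k=0,\qquad \Pi=0\ \text{ on all modes with } m_k=\pm1 .
\label{eq:unique}
\end{equation}
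The only freedom left is the assignment of modes with $|m_k|\ge2$.

\subsubsection*{Polarized Matrix Elements at the Hadron Level}

Now take the amplitude for \eq{eq:process} at its lowest EW order, $e^{2r}$, and at any order in $\alpha_s$.
This includes loop-induced channels and any number of QCD jets.

Shrink each lepton line and each QCD-connected part of a diagram to a node.
A tree of EW bosons with $p$ ends is of order $e^{2(p-1)}$, and it lowers the number of disconnected pieces by at most $p-1$.
Connecting $v$ nodes therefore costs at least $e^{2(v-1)}$, with equality only if no cycle is formed.
At order $e^{2r}$ there is thus a single QCD part, and each boson attached to it ends in a tree of complete lepton pairs.
It follows that
\begin{equation}
\M=\sum_a H_a\cdot L_a ,\qquad \M_m=\sum_a H_a\cdot\Pj_mL_a .
\label{eq:HL}
\end{equation}
The $H_a$ are QCD matrix elements of color-singlet currents, and depend on the leptons only through the $q_k$.
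The $L_a$ are leptonic trees.
Their lepton propagators fall under the first case above, so they are regular on the orbit.

Since $n$ does not depend on parton momenta, neither does $\Pj_mL_a$.
Polarizing the process only changes the tensor with which the QCD currents are contracted.
By (I1), \emph{the polarized hadronic cross sections are infrared finite at every order in $\alpha_s$, with the usual parton densities}.
Properties (i)--(iv) hold order by order.

%---------------------------------------------------------------------
\subsection{Photon Radiation and Electroweak Corrections}\label{sec:ew}

Eq.~(\ref{eq:def}) cannot be applied directly to EW corrections.
The factor $I$ depends on the lepton azimuths, and a rotation separates a lepton from a collinear photon.
We therefore remove the radiation that follows the leptons, project what is left, and then restore the radiation.
This is similar in spirit to the dressing of charged states by Kulish and Faddeev~\cite{KF}.
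We treat $q\bar q'\to\D_1\cdots\D_r$, with Born, one-loop and one-photon amplitudes $\M^0$, $\M^1$ and $\M^\gamma$.

\subsubsection*{Real Corrections}

Let $a$ and $b$ be the negative- and positive-helicity leptons of $\D_k$, with charges $Q_a,Q_b$ and spinors $|a\rangle,|b]$.
For a positive-helicity photon of momentum $p_\gamma$, set $\tilde q=q_k+p_\gamma$.
Define a Born configuration $\tilde\Phi_k$ by deleting the photon and replacing the momenta and spinors of the pair by
\begin{equation}
\tilde p_a=\frac{\tilde q^2}{2p_a\cdot\tilde q}\,p_a,\qquad
\tilde p_b=\tilde q-\tilde p_a,\qquad
|\tilde a\rangle=|a\rangle,\qquad
|\tilde b]=\frac{\slashed{\tilde q}|a\rangle}{\langle ba\rangle}
=|b]+|\gamma]\frac{\langle\gamma a\rangle}{\langle ba\rangle}.
\label{eq:map}
\end{equation}
The new momenta are real and massless.
The new spinors solve the corresponding Dirac equations, though they are not normalized.
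For a negative-helicity photon, exchange $a$ with $b$ and angle with square brackets.
For any smooth Born-like amplitude $\mathcal B$, linear in the lepton spinors, we define
\begin{equation}
\K_k\mathcal B=S_k\,\mathcal B(\tilde\Phi_k),\qquad
S_k=e\left[Q_a\frac{p_a\cdot\varepsilon}{p_a\cdot p_\gamma}+Q_b\frac{p_b\cdot\varepsilon}{p_b\cdot p_\gamma}-(Q_a+Q_b)\frac{q_k\cdot\varepsilon}{q_k\cdot p_\gamma}\right],
\label{eq:K}
\end{equation}
where $\varepsilon$ is the outgoing photon's polarization vector.
The momentum map is that of Catani and Seymour~\cite{CS}.
That radiative vector boson decays factorize exactly in this way goes back to Kleiss~\cite{Kleiss}.
Appendix~\ref{app:K} verifies the three properties that we need:
\begin{itemize}
\item[(K1)] For a soft photon, $\K_k\mathcal B=S_k\mathcal B+\Ord(E_\gamma^0)$.
\item[(K2)] For a photon collinear to $a$ or $b$, $\K_k\mathcal B$ is the universal splitting amplitude times $\mathcal B$, up to bounded terms. The factor $S_k$ has no other collinear singularity.
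\item[(K3)] $\K_k$ maps the decay amplitude of an on-shell $W$ or $Z$ of any polarization to its exact radiative decay amplitude.
\end{itemize}
For $\lambda\in\{0,T\}^r$, the polarized real amplitude is
\begin{equation}
\M^\gamma_\lambda=\sum_k\K_k\M^0_\lambda+\Pj_\lambda\mathcal R,\qquad
\mathcal R=\M^\gamma-\sum_k\K_k\M^0 ,
\label{eq:real}
\end{equation}
where $\Pj_\lambda$ rotates the bare lepton pairs and leaves the photon fixed.
We check its singular limits in turn.

By (K2), $\mathcal R$ is bounded when the photon is collinear to a lepton, anywhere on the orbit.
These limits of $\M^\gamma_\lambda$ thus come from $\K_k\M^0_\lambda$ alone, and have the universal form.
When the photon is collinear to a beam, $\mathcal R$ tends to a splitting amplitude times $\M^0$.
That splitting amplitude does not depend on $\varphi$, so the projection turns $\M^0$ into $\M^0_\lambda$.

For a soft photon $\M^\gamma\to S\M^0$, with $S$ the full eikonal factor, and by (K1) $\mathcal R\to(S-\sum_kS_k)\M^0$.
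The individual lepton momenta cancel in $S-\sum_kS_k$, which depends only on $p_A$, $p_B$, the $q_k$ and the photon.
It therefore commutes with $\Pj_\lambda$, and
\begin{equation}
\M^\gamma_\lambda\to\sum_kS_k\M^0_\lambda+\Big(S-\sum_kS_k\Big)\M^0_\lambda=S\,\M^0_\lambda .
\end{equation}

The remaining singular region is that of a soft lepton recombined with a hard photon.
There the squared amplitudes, integrated over angles, grow at most like $1/E_\ell$ times logarithms, which is integrable with the measure $E_\ell\,dE_\ell$.
The rotations preserve $E_\ell$ and $q_k^2$, so by \eq{eq:closure} this remains true after projection.

\subsubsection*{Virtual Corrections}

Comparing the infrared singularities of the two sides of (I3) gives
\begin{equation}
I-\delta=I_{\rm prod}+\sum_kI_{{\rm dec},k}+\text{finite},
\label{eq:poles}
\end{equation}
where $I_{\rm prod}$ and $I_{{\rm dec},k}$ are the singular factors of on-shell production and decay.
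This identity holds for arbitrary resonance masses, and its singular terms do not involve the $D_k$.
We may therefore evaluate $\delta$ at the actual momenta $\Phi$, with the squared resonance masses set to $q_k^2$ and the $D_k$ left unchanged.
Then \eq{eq:poles} holds throughout phase space.
With this $\delta$ we define
\begin{equation}
\M^1_\lambda=\delta\,\M^0_\lambda+\Pj_\lambda\big(\M^1-\delta\,\M^0\big).
\label{eq:virt}
\end{equation}
By (I2), the integrand has at most integrable logarithms on the orbit.
The factor $I_{\rm prod}$ depends only on $p_A$, $p_B$ and the $q_k$, and $I_{{\rm dec},k}$ only on $q_k^2$.
Both commute with $\Pj_\lambda$, so
\begin{equation}
\M^1_\lambda=\Big(\delta+I_{\rm prod}+\sum_kI_{{\rm dec},k}\Big)\M^0_\lambda+\text{finite}=I\,\M^0_\lambda+\text{finite}.
\end{equation}

By (I2), \emph{the NLO EW cross section built from $\M^0_\lambda$, $\M^1_\lambda$ and $\M^\gamma_\lambda$ is infrared finite}.
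Its subtraction terms are those of the unpolarized off-shell calculation, with $\M^0$ replaced by $\M^0_\lambda$.
Eqs.~(\ref{eq:real}) and (\ref{eq:virt}) contain only gauge-independent objects, and they sum over $\lambda$ to $\M^\gamma$ and $\M^1$.

They also have the correct resonant terms.
By (I3) and \eq{eq:phase}, the leading pole term of $\M^1_\lambda$ is the polarized factorizable correction plus $\delta\M^0_\lambda$.
By (K3), the residue for radiation in the $k$th decay cancels in $\mathcal R$, and in $\K_k\M^0_\lambda$ it is polarized production times radiative decay.
The residue for radiation in production is contained in $\mathcal R$, and is polarized by \eq{eq:phase}.
These are the ingredients of the polarized PA at NLO~\cite{DP:EW,DHP}.
Away from the poles, $\K_k$ and $\delta$ define a scheme, and we claim neither uniqueness nor \eq{eq:sumrule} at this order.

%=====================================================================
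\section{Polarized Boson Pairs beyond the Pole Approximation}\label{sec:cases}

We now set $r=2$.
Section~\ref{sec:13} reduces \eq{eq:def} to a finite sum for diboson production, section~\ref{sec:WW} evaluates it for longitudinal $W$ pairs, and section~\ref{sec:vbs} treats VBS.

\subsection{The Thirteen Amplitudes of Diboson Production}\label{sec:13}

Consider $WW$, $WZ$ or $ZZ$ production with any number of QCD jets, at order $e^4$ in the amplitude and any order in $\alpha_s$.
Choose the diboson c.m.~frame, $n=q_1+q_2$, with $\vec q_1$ along $\hat z$ and $\vec q_2$ along $-\hat z$.
The counting above \eq{eq:HL} leaves three classes of diagrams.

In the first class each lepton line has one vertex, so \eq{eq:phase} gives $|m_1|,|m_2|\le1$.

In the second class, line 1 absorbs a vector boson from the QCD part and emits another that produces pair 2.
Again $|m_2|\le1$.
Such diagrams have the form $H_\mu L^\mu$, where $L^\mu$ is built from the four leptons only.
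The transformation $R_1(\varphi)R_2(-\varphi)$ rotates all four leptons rigidly about $\hat z$, so it rotates $L^\mu$ as a vector.
Hence $|m_1-m_2|\le1$.

The third class follows by exchanging the pairs.
Altogether, $\M_{m_1m_2}$ vanishes unless
\begin{equation}
|m_1|,|m_2|\le1\qquad\text{or}\qquad(m_1,m_2)=\pm(2,1),\ \pm(1,2).
\label{eq:support}
\end{equation}
Going off shell adds only four amplitudes to the nine on-shell ones.

\begin{table}[t]
\centering
\begin{tabular}{c||c|c|c|c|c|c|c}
\hline\hline
$(m_1,m_2)$&$(0,0)$&$\pm(1,0)$&$\pm(-1,1)$&$\pm(0,1)$&$\pm(1,1)$&$\pm(2,1)$&$\pm(1,2)$\\
\hline
$m_1+3m_2 \bmod 13$&$0$&$\pm1$&$\pm2$&$\pm3$&$\pm4$&$\pm5$&$\mp6$\\
$\lambda_1\lambda_2$&$00$&$T0$&$TT$&$0T$&$TT$&$TT$&$TT$\\
\hline\hline
\end{tabular}
\caption{Helicity content of off-shell diboson production in the diboson c.m.~frame.}
\label{tab:13}
\end{table}

Table~\ref{tab:13} shows that $m_1+3m_2$ takes each value modulo 13 exactly once on this set.
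A single discrete Fourier transform therefore separates all the amplitudes without error:
\begin{equation}
\boxed{\;\M_{m_1m_2}(\Phi)=\frac1{13}\sum_{l=0}^{12}e^{-2\pi i\,l(m_1+3m_2)/13}\;
\M\Big(R_1\big(\tfrac{2\pi l}{13}\big)R_2\big(\tfrac{6\pi l}{13}\big)\Phi\Big).\;}
\label{eq:13}
\end{equation}
By \eq{eq:HL}, the QCD tensors are the same at all thirteen points.
Loop amplitudes need to be computed only once per event.

Finally, let $\Pi^{(1)}$ and $\Pi^{(2)}$ be any rules for the two pairs that obey (U1) and (U2).
Every element of \eq{eq:support} other than $(0,0)$ has an entry equal to $\pm1$.
By \eq{eq:unique}, it is annihilated by one of the two commuting operators, while $(0,0)$ is preserved by both.
Thus
\begin{equation}
\Pi^{(1)}\Pi^{(2)}\M=\M_{00}.
\end{equation}
\emph{In the diboson c.m.~frame, (U1) and (U2) fix the doubly longitudinal amplitude uniquely, at all virtualities and all orders in $\alpha_s$.}

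%---------------------------------------------------------------------
\subsection{Longitudinal $W$ Pairs at Arbitrary Virtuality}\label{sec:WW}

As an explicit case, we take the LO process
\begin{equation}
f(p_A)\,\bar f(p_B)\to e^-(p_1)\,\bar\nu_e(p_2)\;\nu_\mu(p_3)\,\mu^+(p_4),
\end{equation}
where $f$ is a down quark of either chirality, with $T_f=-\tfrac12$ or $0$.
Let $q_1=p_1+p_2$, $q_2=p_3+p_4$, $s_k=q_k^2$, $s=(q_1+q_2)^2$, $t=(p_A-q_1)^2$ and $s_{abc}=(p_a+p_b+p_c)^2$.
The currents are $h^\mu=\bar v_B\gamma^\mu u_A$, $j_1^\mu=\bar u_1\gamma^\mu v_2$ and $j_2^\mu=\bar u_3\gamma^\mu v_4$, with chiral spinors.
Photon and $Z$ exchange between $f$ and a left-handed lepton $F=\ell,\nu$ gives
\begin{equation}
c_F=\frac{e^2Q_fQ_F}{s}+\frac{g^2}{\cos^2\theta_W}\,\frac{(T_f-Q_f\sin^2\theta_W)(T_F-Q_F\sin^2\theta_W)}{s-\mu_Z^2},
\qquad c_W\equiv c_\ell-c_\nu .
\end{equation}
The complete amplitude is
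\begin{equation}
\M=\frac{g^2}{2D_1D_2}\Big\{-c_W\Gamma+g^2T_f\,X_t+D_1(c_\ell X_2-c_\nu X_1)+D_2(c_\nu X_4-c_\ell X_3)\Big\},
\label{eq:full}
\end{equation}
where
\begin{gather}
\Gamma=(j_1\cdot j_2)\,h\cdot(q_1-q_2)+2(q_2\cdot j_1)(h\cdot j_2)-2(q_1\cdot j_2)(h\cdot j_1),\\
X_t=\bar v_B\slashed j_2\frac{\slashed p_A-\slashed q_1}{t}\slashed j_1u_A,\qquad
X_1=\bar u_1\slashed j_2\frac{\slashed p_1+\slashed q_2}{s_{134}}\slashed h\,v_2,\qquad
X_2=\bar u_1\slashed h\frac{\slashed p_2+\slashed q_2}{s_{234}}\slashed j_2v_2 .
\end{gather}
The chains $X_3$ and $X_4$ follow from $X_1$ and $X_2$ by exchanging the two pairs.
The first two terms of \eq{eq:full} are doubly resonant and the others are singly resonant.

Define $\Sigma=s-s_1-s_2$, $\Sigma_k=\Sigma+2s_k$, $\Lambda^2=\Sigma^2-4s_1s_2$ and
\begin{equation}
G_k(x)=\frac{1}{\Lambda^2}\Big(\Sigma\,\Sigma_k-\frac{4ss_1s_2}{x}\Big),\qquad
\mathcal N=\frac{g^2}{2D_1D_2}\,\frac{d_1d_2\;h\cdot q_1}{\sqrt{s_1s_2}} .
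\end{equation}
Here $d_k$ is the longitudinal component of $j_k$, with $|d_k|=\sqrt{s_k}\sin\theta_k$.
The projection is carried out in appendix~\ref{app:WW} and gives
\begin{align}
\M_{00}=\mathcal N\,\Big\{\,&c_W(s+s_1+s_2)+\frac{g^2T_f}{\Lambda^2}\Big(\Sigma_1\Sigma_2+\frac{4ss_1s_2}{t}\Big)\nonumber\\
&+D_1\big[c_\ell G_1(s_{234})-c_\nu G_1(s_{134})\big]
+D_2\big[c_\ell G_2(s_{123})-c_\nu G_2(s_{124})\big]\Big\}.
\label{eq:LL}
\end{align}
The first line is the amplitude $\M_{00}^{\rm trunc}$ obtained from the truncated propagators of Ref.~\cite{BMRS}.
The second line completes it to a gauge-invariant quantity.
Eq.~(\ref{eq:LL}) also holds for $\sqrt s<2M_W$, where the double-pole approximation does not exist.

We have two checks.
First, at $\Lambda=0$ one has $t=-\sqrt{s_1s_2}$, $s_{134}=s_{234}=\sqrt{ss_2}$ and $s_{123}=s_{124}=\sqrt{ss_1}$.
Each numerator over $\Lambda^2$ then vanishes.
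Since also $h\cdot q_1=\Ord(\Lambda)$, the amplitude stays finite.

Second, take $s\to\infty$ at fixed virtualities and generic angles.
Then $G_k\to1$, $\Sigma_1\Sigma_2/\Lambda^2=1+2(s_1+s_2)/s+\dots$, and
\begin{equation}
c_W=-\frac{g^2T_f}{s}-\frac{\mu_W^2(g^2T_f-g'^2Y_f)}{s^2}+\dots .
\end{equation}
The first line of \eq{eq:LL} becomes
\begin{equation}
\M_{00}^{\rm trunc}\to\frac{\mathcal N}{s}\Big[\mu_W^2(g^2T_f+g'^2Y_f)+g^2T_f(D_1+D_2)\Big].
\label{eq:trunc}
\end{equation}
The second line becomes $-\mathcal Ng^2T_f(D_1+D_2)/s$, so that
\begin{equation}
\M_{00}\to\frac{\mathcal N}{s}\,\mu_W^2\,(g^2T_f+g'^2Y_f).
\label{eq:goldstone}
\end{equation}
The amplitude for producing a charged Goldstone pair is $-(g^2T_f+g'^2Y_f)\,h\cdot q_1/s$.
Thus $\M_{00}$ obeys Goldstone equivalence at every fixed virtuality, as one expects from the off-shell analysis of Ref.~\cite{CVW}, and it has the line shape of the PA in this limit.

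The truncated amplitude does not.
For left-handed down quarks, eqs.~(\ref{eq:trunc}) and (\ref{eq:goldstone}) give
\begin{equation}
\frac{\M_{00}^{\rm trunc}}{\M_{00}}\to1+\frac{D_1+D_2}{\mu_W^2\,(1-\frac13\tan^2\theta_W)} .
\end{equation}
Take $M_W=80.419$~GeV and $M_Z=91.188$~GeV, neglect the widths, and put one pair on shell.
The square of this ratio is then $1.67$ when the other pair is $10$~GeV above $M_W$, and $0.55$ when it is $10$~GeV below.
This distortion of the line shape does not decrease with energy.

The four new amplitudes are indeed present.
With $\epsilon=\mp(\hat x\pm i\hat y)/\sqrt2$, appendix~\ref{app:WW} gives
\begin{equation}
\M_{\pm2,\pm1}=-\frac{g^2}{D_2}\,(\epsilon\cdot p_1)(\epsilon\cdot j_1)(\epsilon^*\!\cdot j_2)(\epsilon^*\!\cdot h)\left[\frac{c_\ell}{s_{234}}+\frac{c_\nu}{s_{134}}\right],
\label{eq:two}
\end{equation}
and $\M_{\pm1,\pm2}$ arises in the same way from $X_3$ and $X_4$.

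%---------------------------------------------------------------------
\subsection{Vector Boson Scattering and Selection Cuts}\label{sec:vbs}

The parton-level results of section~\ref{sec:def} apply at LO to both EW and mixed EW-QCD production of two lepton pairs and two jets.
They also apply to models with rescaled Higgs couplings, such as the composite Higgs benchmarks of Ref.~\cite{BMRS}.
By \eq{eq:closure}, no polarized amplitude exceeds the root mean square of the full amplitude on its orbit.
Growth of $\M_{00}$ with energy therefore implies growth of the physical amplitude, and cannot be an artifact of discarded diagrams.

In VBS a lepton line can absorb two spacelike bosons, and the Fourier series need not terminate.
Using $N$ equally spaced angles per pair gives
\begin{equation}
\M^{[N]}_m(\Phi)=\frac1{N^2}\sum_{l_1,l_2=0}^{N-1}e^{-2\pi i\,m\cdot l/N}\,\M\Big(R\big(\tfrac{2\pi l}{N}\big)\Phi\Big)
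=\sum_{m'\equiv m\ ({\rm mod}\ N)}\M_{m'}(\Phi).
\label{eq:N}
\end{equation}
On the orbit, each lepton propagator has $K^2=\kappa_0+\kappa_1\cos(\varphi_k-\varphi_0)$ with $|\kappa_0|>|\kappa_1|$.
Its poles lie at $|e^{i\varphi_k}|=\rho^{\pm1}$, where
\begin{equation}
\rho=\frac{|\kappa_1|}{|\kappa_0|+\sqrt{\kappa_0^2-\kappa_1^2}}<1 .
\end{equation}
Cauchy's estimate then gives $\M_m^{[N]}-\M_m=\Ord(\bar\rho^{\,N})$ at fixed $\Phi$ and $m$, for any $\bar\rho$ above the largest $\rho$.
For every $N\ge3$, the $N^2$ amplitudes in \eq{eq:N} already satisfy properties (i)--(iii) exactly.
For separating $0$ from $T$, $N=2$ is enough for these three properties.

Realistic lepton cuts are not invariant under all rotations, so they reintroduce interference, as they do in the PA.
The $N=2$ amplitudes offer a way to remove it.
They are even or odd under each $R_k(\pi)$, so the proof of \eq{eq:sumrule} needs invariance under these two rotations only.
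Given any cut function $F$ with values $0$ and $1$, define
\begin{equation}
F_{\rm sym}(\Phi)=\prod_{\varphi\in\{0,\pi\}^2}F\big(R(\varphi)\Phi\big).
\end{equation}
In this smaller fiducial region, the four $N=2$ cross sections add up exactly to the full off-shell cross section.
The selection can be applied to data whenever the pairs are reconstructed, as in $ZZ$ final states.

%=====================================================================
\section{Conclusions}\label{sec:conclusions}

Gauge-invariant polarized predictions do not require on-shell bosons.
The angular momentum of a lepton pair along its direction of flight is defined for the complete amplitude, and it equals the boson's helicity whenever a resonance is present.
Projecting onto it extends the truncated propagators of Refs.~\cite{BMP,BMRS} to all diagrams and all virtualities, with the polarized PA as its leading pole term.

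For leptonic multiboson production the construction is infrared safe at every order in QCD, given standard factorization, and it extends to NLO EW in the quark-antiquark channel.
For dibosons it reduces to the thirteen-point formula of \eq{eq:13}.
The doubly longitudinal amplitude is unique under (U1) and (U2), and is given for $W^+W^-$ by \eq{eq:LL}.

Several cases remain open.
We have not treated hadronic decays, photon-initiated channels or VBS beyond LO, where an orbit can meet additional collinear singularities.
The size of the new terms in fiducial distributions must still be determined by a Monte Carlo implementation.

%=====================================================================
\appendix
\section{Technical Details}\label{app}

\subsection{Properties of the Radiation Operator}\label{app:K}

We use $\langle ij\rangle[ji]=2p_i\cdot p_j$, and $\varepsilon^\mu=\langle\eta|\gamma^\mu|\gamma]/(\sqrt2\langle\eta\gamma\rangle)$ for a positive-helicity photon.
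The other helicity follows by parity.
The overall sign of $\M^\gamma$ is fixed so that an outgoing charge $Q$ has the eikonal factor $eQ\,p\cdot\varepsilon/p\cdot p_\gamma$.
The factor $S_k$ does not depend on the reference spinor $\eta$.

Emission from an external lepton multiplies its spinor by $eQ(\slashed p+\slashed p_\gamma)\slashed\varepsilon/(2p\cdot p_\gamma)$.
For any $\eta$ we have $\slashed p_\gamma\slashed\varepsilon|a\rangle=0$.
For $\eta=a$ we have $\slashed\varepsilon|b]=2(p_b\cdot\varepsilon)|a\rangle/\langle ba\rangle$.
The two emissions therefore amount to
\begin{equation}
|a\rangle\to eQ_a\frac{p_a\cdot\varepsilon}{p_a\cdot p_\gamma}\,|a\rangle\quad(\text{any }\eta),\qquad
|b]\to eQ_b\frac{p_b\cdot\varepsilon}{p_b\cdot p_\gamma}\,|\tilde b]\quad(\eta=a).
\label{eq:legs}
\end{equation}

Property (K1) holds because \eq{eq:map} differs from the identity by $\Ord(E_\gamma)$.

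For (K2), let $\vartheta$ be the small angle between the photon and the lepton.
If the photon is near $b$, choose $\eta=a$.
Then $\tilde p_a\to p_a$ and $\tilde p_b\to p_b+p_\gamma$, and the singular term of \eq{eq:K} is the second replacement in \eq{eq:legs}.
If the photon is near $a$, choose $\eta=b$.
Then $\tilde p_a\to p_a+p_\gamma$, $\tilde p_b\to p_b$ and $|\tilde b]\to|b]$, and the singular term is the first replacement.
In both cases the corrections to these limits are $\Ord(\vartheta)$ while $S_k=\Ord(1/\vartheta)$, so the difference is bounded.
The last term of $S_k$ has no collinear singularity because $q_k$ is timelike.

For (K3), let the decaying boson have momentum $\tilde q$ and polarization $E$, with $\tilde q^2=M_V^2$ and $E\cdot\tilde q=0$.
Up to a coupling, $\mathcal B=E\cdot j$ with $j^\mu=\langle a|\gamma^\mu|b]$.
Choose $\eta=a$, so that $p_a\cdot\varepsilon=j\cdot\varepsilon=0$.
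Emission from $a$ vanishes, and by \eq{eq:legs} emission from $b$ gives the $Q_b$ term of \eq{eq:K}.
For a $W$ there is also the three-boson diagram.
Using $q_k^2-M_W^2=-2q_k\cdot p_\gamma$, it equals
\begin{equation}
-\frac{e(Q_a+Q_b)}{q_k\cdot p_\gamma}\Big[(q_k\cdot\varepsilon)(E\cdot j)+(j\cdot\varepsilon)(E\cdot p_\gamma)-(E\cdot\varepsilon)(j\cdot p_\gamma)\Big].
\end{equation}
Now $q_k\cdot\varepsilon=\langle ba\rangle[\gamma b]/(\sqrt2\langle a\gamma\rangle)$ and $j\cdot p_\gamma=\langle a\gamma\rangle[\gamma b]$.
The bracket is therefore $(q_k\cdot\varepsilon)\langle a|\slashed E|\tilde b]$, which gives the last term of \eq{eq:K}.

\subsection{Projection of the $W^+W^-$ Amplitude}\label{app:WW}

Let $P=q_1+q_2$.
The longitudinal polarization vectors in the c.m.~frame are
\begin{equation}
\varepsilon_k=\frac{\Sigma_kq_k-2s_kP}{\Lambda\sqrt{s_k}},\qquad
\varepsilon_1\cdot\varepsilon_2=\frac{\Sigma}{2\sqrt{s_1s_2}},\qquad
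\varepsilon_k\cdot P=\frac{\Lambda}{2\sqrt{s_k}} .
\end{equation}
Wherever pair $k$ enters only through $j_k$, the projection onto $m_k=0$ replaces $j_k$ by $d_k\varepsilon_k$, with $d_k=-\varepsilon_k\cdot j_k$.
We abbreviate $C=d_1d_2\,h\cdot q_1/\sqrt{s_1s_2}$.
Since $h\cdot P=0$,
\begin{equation}
\Gamma\to C\,(\Sigma-\Sigma_1-\Sigma_2)=-C\,(s+s_1+s_2).
\end{equation}

The chain $X_t$ is bilinear in $(j_2,j_1)$.
With $K=p_A-q_1=q_2-p_B$, the Dirac equation gives $\slashed q_1u_A=-\slashed Ku_A$ and $\bar v_B\slashed q_2=\bar v_B\slashed K$.
Hence $X_t(q_2,q_1)=h\cdot q_1$, $X_t(q_2,P)=X_t(P,q_1)=0$ and $X_t(P,P)=s\,h\cdot q_1/t$, so that
\begin{equation}
X_t\to\frac{C}{\Lambda^2}\Big(\Sigma_1\Sigma_2+\frac{4ss_1s_2}{t}\Big).
\end{equation}

The chain $X_1$ is bilinear in $(j_2,h)$.
After $j_2\to d_2\varepsilon_2$, it is the product of $h$ with a vector that rotates with pair 1.
The projection onto $m_1=0$ thus replaces $h$ by its part in the plane of $q_1$ and $q_2$,
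\begin{equation}
h_\parallel=\frac{2\,h\cdot q_1}{\Lambda^2}\,(2s\,q_2-\Sigma_2P).
\end{equation}
Now let $K=p_1+q_2=P-p_2$ and $w=j_1\cdot q_2=d_1\Lambda/(2\sqrt{s_1})$.
From $\bar u_1\slashed q_2=\bar u_1\slashed K$ and $\slashed Pv_2=\slashed Kv_2$ we find $X_1(q_2,q_2)=X_1(q_2,P)=X_1(P,P)=w$.
The remaining entry is
\begin{equation}
X_1(P,q_2)=\frac{\bar u_1(\slashed K+\slashed q_1)\slashed K(\slashed K-\slashed q_1)v_2}{K^2}=w\Big(1+\frac{s_1}{K^2}\Big).
\end{equation}
Using $\Sigma_2-2s_2=\Sigma$ and $2s-\Sigma_2=\Sigma_1$, we obtain $X_1\to CG_1(s_{134})$.
The same steps with $K=p_2+q_2$ give $X_2\to CG_1(s_{234})$.
Exchanging the pairs reverses the sign of $h\cdot q_1$, so $X_3\to-CG_2(s_{123})$ and $X_4\to-CG_2(s_{124})$.
Inserting these results into \eq{eq:full} gives \eq{eq:LL}.

For $(m_1,m_2)=\pm(2,1)$ only $X_1$ and $X_2$ contribute, with $j_2\to-(\epsilon^*\!\cdot j_2)\epsilon$ and $h\to-(\epsilon^*\!\cdot h)\epsilon$.
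The identities $\slashed\epsilon\slashed K\slashed\epsilon=2(\epsilon\cdot K)\slashed\epsilon$ and $\epsilon\cdot p_2=-\epsilon\cdot p_1$ then give \eq{eq:two}.

\subsection{Event Re-weighting}

An unpolarized, fully off-shell LO sample can be polarized without access to individual diagrams:
\begin{enumerate}
\item Boost the event to the rest frame of $n$.
\item Rotate the momenta and spinors of each pair by the angles in \eq{eq:13} or \eq{eq:N}, and evaluate the unpolarized helicity amplitudes.
\item Form the discrete Fourier sums and combine them into $\M_\lambda$, with $\lambda\in\{0,T\}^2$.
\item Multiply the event weight by $\sum_{\rm dof}|\M_\lambda|^2/\sum_{\rm dof}|\M|^2$.
\end{enumerate}
If an amplitude code builds its own spinors from the rotated momenta, each differs from the rotated spinor by a phase.
These phases must be restored before step 3.

%=====================================================================
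\end{document}
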